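\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Pe}{\mathbb{P}^{\mathcal{E}}}
\newcommand{\Ee}{\mathbb{E}^{\mathcal{E}}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\zn}{\mathfrak{z}_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

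\title{Generalized range of slow random walks on trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized range of a randomly biased walk on a Galton--Watson tree counts the visited vertices, with weights depending on the local time and on the branching potential. Andreoletti and Kagan found its asymptotic behaviour in the slow regime. We give a short, self-contained proof of their general theorem under the same assumptions. The range is compared with a linear functional of the edge local times, whose annealed variance is a sum over single vertices. No correlation between two vertices has to be computed, and no earlier limit theorem for the walk is needed.
\end{abstract}

\section{Introduction}

Let $\T$ be a Galton--Watson tree with root $e$ and mean offspring $\mu>1$. For a vertex $x$, we write $|x|$ for its generation, $x^*$ for its parent and $x_i$ for its ancestor in generation $i$. The relation $z\le x$ means that $z$ is $x$ or one of its ancestors. The root is given an extra parent $e^*\notin\T$. The tree carries a branching random walk $(V(x),x\in\T)$ with $V(e)=0$, and we put $\bV_x:=(V(x_1),\dots,V(x))$. The environment $\cE=(\T,V)$ has law $\Pb$, and $\cE_k$ is the $\sigma$-field generated by its generations $0,\dots,k$.

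Given $\cE$, let $(X_n)$ be the nearest-neighbour walk on $\T\cup\{e^*\}$, started at $e$, for which the edge $(x^*,x)$ has conductance $e^{-V(x)}$. Its quenched law is $\Pe$ and its annealed law is $\P$. A star, as in $\Pb^*$ and $\P^*$, indicates conditioning on the survival of $\T$. We work in the boundary case
\begin{equation}\label{hyp0}
\Eb\Big[\sum_{|x|=1}e^{-V(x)}\Big]=1,\qquad \Eb\Big[\sum_{|x|=1}V(x)e^{-V(x)}\Big]=0,
\end{equation}
and we assume throughout that, for some $\theta>0$ and $\delta_1\in(0,1/2)$,
\begin{gather}
\Eb\Big[\sum_{|x|=1}\big(e^{-(1+\theta)V(x)}+e^{\theta V(x)}\big)\Big]<\infty,\label{hyp1}\\
\Eb\Big[\Big(\sum_{|x|=1}(1+|V(x)|)e^{-V(x)}\Big)^2\Big]+\Eb\Big[\Big(\sum_{|x|=1}e^{-(1-\delta_1)V(x)}\Big)^2\Big]<\infty.\label{hyp2}
\end{gather}
Note that \eqref{hyp1} implies $\mu<\infty$.

This is the slow regime, in which $|X_n|$ is of order $(\log n)^2$, see Hu and Shi \cite{HS16}. Andreoletti and Chen \cite{AC18} showed that about $n/\log n$ vertices are visited up to time $n$. Edges crossed at least $n^b$ times were counted by Andreoletti and Diel \cite{AD20} and, more precisely, by Chen \cite{Che22}. Andreoletti and Kagan \cite{AK24} then added constraints on the potential, as follows.

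Fix $b\in[0,1)$ and a positive non-decreasing function $\varphi$ on $[1,\infty)$ such that $\varphi(t)/t$ is non-increasing, and let $g_n(t):=\varphi(t)\un_{\{t\ge n^b\}}$. Let $f^n:\bigcup_{k\ge1}\R^k\to[0,\infty)$ be measurable functions with $C_\infty:=\sup_n\|f^n\|_\infty<\infty$. The \emph{generalized range} is
\[
\Ran_n:=\sum_{x\in\T\setminus\{e\}}g_n(\cL^n_x)f^n(\bV_x),\qquad\text{where }\cL^n_x:=\#\{0\le j\le n:\ X_j=x\}.
\]
The main theorem of \cite{AK24}, Theorem 1.5 there, gives the asymptotics of $\Ran_n$ for general $g_n$ and $f^n$. Our purpose is to prove it more simply.

\subsection{The result (informal statement)}

For $\bs\in\R^m$ and $\bt\in\R^k$, let $H(\bt):=\sum_{j=1}^ke^{t_j-t_k}$ and $\bs\oplus\bt:=(s_1,\dots,s_m,s_m+t_1,\dots,s_m+t_k)$. Then
\begin{equation}\label{concat}
H(\bs\oplus\bt)=e^{-t_k}H(\bs)+H(\bt).
\end{equation}
Put $H_x:=H(\bV_x)$, which is at least $1$, for $x\ne e$, and $H_e:=0$. The sets of regular lines are
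\[
\cO_\lambda:=\{x\in\T:\ \max_{z\le x}H_z\le\lambda\},\qquad \cO_{\lambda,\lambda'}:=\{x\in\cO_\lambda\setminus\{e\}:\ H_x>\lambda'\}.
\]
For a non-negative function $\phi$ on $\bigcup_{k\ge1}\R^k$, define
\[
\Psi_{\lambda,\lambda'}(\phi):=\Eb\Big[\sum_{x\in\cO_{\lambda,\lambda'}}e^{-V(x)}\phi(\bV_x)\Big],\qquad
\Psi_{\lambda,\lambda'}(\phi\,|\,\bt):=\Psi_{\lambda,\lambda'}\big(\phi(\bt\oplus\cdot)\big).
\]
These are the sums $\sum_{k\ge1}\Psi^k_{\lambda,\lambda'}$ of \cite{AK24}. The central quantity is
\[
u_n:=\Psi_{n,n^b}(f^n).
\]
Let $\kappa_b$ be the largest $\kappa\in[0,1]$ such that $f^n(\bt)\un_{\{H(\bt)>n^b\}}\le C_\infty n^{-\kappa}$ for all $n$ and $\bt$, and set
\[
h_n:=\begin{cases}
|\log(n^{\kappa_b}u_n)|&\text{if }(\log n)^\gamma/\log(n^{\kappa_b}u_n)\to0\text{ for some }\gamma\in(0,1),\\
\log n&\text{otherwise.}
\end{cases}
\]
Informally, if $u_n$ is not too small and is stable under small changes of the constraints, then with high probability
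\[
\Ran_n=n^{1-b}\varphi(n^b)\,u_n\,e^{o(h_n)}.
\]
For example, if $\varphi=1$ and $f^n(t_1,\dots,t_k)=\un_{\{t_k\ge(\log n)^\alpha\}}$ with $\alpha\in(1,2)$, then $u_n=e^{-(1+o(1))(\log n)^{\alpha-1}}$. We refer to \cite{AK24} for the verification of the assumptions in this and other examples; only the general theorem is treated here.

\subsection{The result (full statement)}

The assumptions involve a constant $c_2>0$ such that
\begin{equation}\label{c2}
\Pb^*\Big(\max_{|x|\le\lceil h/c_2\rceil}|V(x)|>h\Big)\longrightarrow0\qquad(h\to\infty).
\end{equation}
Any such constant may be used, in particular the one chosen in \cite{AK24}. Every large constant qualifies: $K:=\Eb[\sum_{|x|=1}e^{\theta|V(x)|}]$ is finite by \eqref{hyp1}, and $\Pb(\max_{|x|\le m}|V(x)|>h)\le mK^me^{-\theta h}$. Define
\[
f^n_h(\bt):=\inf\big\{f^n(\bs\oplus\bt):\ \bs\in[-h,h]^{\lceil h/c_2\rceil}\big\}
\]
and
\[
\ell_n:=(\log n)^3,\qquad \zn:=\frac{\log n}{\delta_1},\qquad q_n:=\frac{n^b}{(\log n)^2},\qquad \eps_b:=\frac{\min(b+\un_{\{b=0\}},1-b)}{13}.
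\]
Given $\eps,B>0$, let $\lambda_n:=ne^{-\min(10\eps\log n,\,5h_n)}$, and let $\Upsilon_n$ be the set of paths $\bt=(t_1,\dots,t_k)$, $k\ge1$, with $H(\bt)\le n^be^{\eps h_n}$, $t_k\ge2\zn$ and $\min_it_i\ge-B$. With $W:=\sum_{|x|=1}e^{-V(x)}$, put
\begin{align*}
u_{1,n}&:=\Psi_{\lambda_n/2,n^b}\big(f^n_{\eps h_n}\un_{\Upsilon_n}\big),\\
u_{2,n}&:=\Psi_{n,0}\big(f^n\un_{\{t_k<\zn\}}\big)+\Psi_{n,q_n}(f^n)+\Eb\big[W\Psi_{n,q_n/W}(f^n)\big],
\end{align*}
where $t_k$ denotes the last coordinate of the path. The assumptions of \cite{AK24} are the following. Each inequality is required for $n$ large enough, depending on the parameters listed before it.

\begin{itemize}
\item[\textbf{(A1)}] For all $\eps>0$: $u_n\ge n^{-\min(\kappa_b+\eps,1)}$.
\item[\textbf{(A2)}] For all $\delta,\eps,A,B>0$:
\[
\Psi_{n,n^b-H(\bt)}\big(f^n_{\eps h_n}\,|\,\bt\big)\le e^{\delta t_l+\frac{\eps}{A}h_n}u_n
\]
whenever $l\le A\ell_n$ and $\bt\in\R^l$ satisfies $t_l\ge-B$ and $H(\bt)\le n$.
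\item[\textbf{(A3)}] For some $B>0$ and all $0<\eps_1<\eps<\eps_b$: $u_{1,n}\ge e^{-\eps_1h_n}u_n$.
\item[\textbf{(A4)}] For all $\eps_1>0$: $u_{2,n}\le e^{\eps_1h_n}u_n$.
\end{itemize}

Finally, let
\[
a_n:=h_n^{-1}\log\big(n^{1-b-\kappa_b}\varphi(n^b)\big),\qquad L:=\liminf_{n\to\infty}a_n,\qquad \xi:=\lim_{n\to\infty}h_n^{-1}\log(n^{\kappa_b}u_n).
\]
The limit $\xi$ exists and belongs to $\{-1,0\}$, see Remark \ref{remh}.

\begin{theo}[{\cite[Theorem 1.5]{AK24}}]\label{main}
Assume \eqref{hyp0}--\eqref{hyp2} and {\rm(A1)--(A4)}. The following convergences hold in $\P^*$-probability.
\begin{itemize}
\item[{\rm(i)}] If $L\in(-\xi,+\infty]$, then $h_n^{-1}\big(\log^+\Ran_n-\log(n^{1-b-\kappa_b}\varphi(n^b))\big)\to\xi$.
\item[{\rm(ii)}] If $L=-\xi$, then $h_n^{-1}\log^+\Ran_n-\underline\Delta_n\to0$, where $\underline\Delta_n:=a_n-\inf_{\ell\ge n}a_\ell$.
\item[{\rm(iii)}] If $L\in[-\infty,-\xi)$, then $\Ran_{n_\ell}\to0$ along some increasing sequence $(n_\ell)$ of integers. One can take $n_\ell=\ell$ when $a_n\to L$.
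\end{itemize}
\end{theo}

All three cases come from one pair of estimates.

\begin{proposition}\label{prop}
Assume \eqref{hyp0}--\eqref{hyp2} and {\rm(A1)}, and let $\eps\in(0,\eps_b)$.

\noindent Lower bound: under {\rm(A2)} and {\rm(A3)},
\begin{equation}\label{lower}
\P^*\big(\Ran_n<e^{-4\eps h_n}n^{1-b}\varphi(n^b)u_n\big)\to0.
\end{equation}
Upper bound: under {\rm(A4)},
\begin{equation}\label{upper}
\P^*\big(\Ran_n>e^{2\eps h_n}n^{1-b}\varphi(n^b)u_n\big)\to0.
\end{equation}
\end{proposition}

The difficulty lies in the lower bound. The only earlier proof we know, that of \cite{AK24}, uses two second moment arguments. The first is quenched and rests on the two-point function of the edge local times. The second concerns the environment, and splits a sum over pairs of vertices according to their genealogy and their potential.

We treat the walk and the environment together, as one branching process. The indicator $\un_{\{\cL^n_x\ge n^b\}}$ is traded for the edge local time itself, by a truncation that keeps a fixed fraction of the mean. What remains is a linear functional of the edge local times. When we reveal the process one generation at a time, the variance of this functional becomes a sum over single vertices, see \eqref{variance}, and (A2) bounds each term. Neither of the two computations with pairs is needed. The proof in \cite{AK24} also calls on the asymptotics of the return times to the root \cite{HS16}, on a barrier estimate \cite{HS16,AC18} and on small deviation estimates \cite{FHS12}. Here their role is played by the first moment bounds of Lemmas \ref{env} and \ref{time}.

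Several ingredients are borrowed, although we prove what we use. The branching structure of edge local times was exploited by Kesten, Kozlov and Spitzer \cite{KKS75}, and we follow its construction on trees by A\"id\'ekon and de Raph\'elis \cite{AdR17}. The barrier at the boundary of $\cO_n$ and its study by first moments come from \cite{HS16}. Restarting from an early generation, and using that a vertex of high potential is visited by at most one excursion, are ideas found in \cite{AD20,AK24}. The way (A2) is applied below the level $2\zn$ is taken from \cite{AK24}. Summing conditional variances over generations is classical for branching martingales.

Section \ref{sec2} contains the facts about the environment and derives Theorem \ref{main} from Proposition \ref{prop}. The proposition is proved in Section \ref{sec3}. Inequalities are meant for $n$ large enough, and $c,C$ are positive constants which do not depend on $n$ and may change from line to line. Since $\T$ survives with positive probability, an event whose $\P$-probability tends to $0$ has the same property under $\P^*$.

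\section{Proof of the theorem}\label{sec2}

\subsection{Preliminary material}

We quote two classical results on branching processes. The first is the many-to-one formula \cite[Chapter 1]{Shi15}: there is a random walk $(S_k)$ with $S_0=0$ such that, for all $k\ge1$ and all measurable $\phi\ge0$,
\[
\Eb\Big[\sum_{|x|=k}e^{-V(x)}\phi(\bV_x)\Big]=\Eb[\phi(S_1,\dots,S_k)].
\]
By \eqref{hyp0} and \eqref{hyp1}, $S_1$ is centred with finite variance. The variance is not zero, because $\Eb[e^{S_1}]=\mu>1$. The second is a consequence of the Seneta--Heyde theorem \cite{Hey70}: since $1<\mu<\infty$,
\begin{equation}\label{growth}
\big(\#\{x:|x|=m\}\big)^{1/m}\to\mu\qquad\Pb^*\text{-a.s.}
\end{equation}

Let $\partial\cO_n:=\{x\in\T\setminus\cO_n:\ x^*\in\cO_n\}$.

\begin{lemm}\label{env}
{\rm(i)} For every sufficiently large constant $A$,
\[
\Eb\Big[\sum_{x\in\cO_n}e^{-V(x)}\Big]\le C(\log n)^2,\qquad \Eb\Big[\sum_{x\in\cO_n,\ |x|>A\ell_n}e^{-V(x)}\Big]\le n^{-2}.
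\]
{\rm(ii)} Both $\sum_{|x|=n}e^{-V(x)}$ and $\sum_{x\in\partial\cO_n}e^{-V(x)}$ tend to $0$ in $\Pb$-probability.
\end{lemm}

\begin{proof}
(i) Let $\tau_n:=\inf\{k\ge1:H(S_1,\dots,S_k)>n\}$. Generation $k$ contributes $\Pb(\tau_n>k)$ to the first expectation. Starting from time $1$, cut time into blocks of $\lceil(\log n)^2\rceil$ steps. By the central limit theorem, $S$ decreases by more than $\log n$ over a given block with probability at least $c$, and then $\tau_n$ has occurred by the end of that block. Hence $\Pb(\tau_n>k)\le Ce^{-ck/(\log n)^2}$. Summing over $k$ gives both bounds.

(ii) Let $\Sigma_n$ be one of the two sums, and let $\rho_n:=n$ or $\rho_n:=\tau_n$ accordingly. The maximal inequality for the mean-one martingale $\sum_{|x|=k}e^{-V(x)}$ gives $\Pb(\inf V<-a)\le e^{-a}$ for $a>0$. By Markov's inequality and the many-to-one formula, for $\eta>0$,
\[
\Pb(\Sigma_n>\eta)\le e^{-a}+\eta^{-1}\Pb\Big(\min_{j\le\rho_n}S_j\ge-a\Big).
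\]
The last probability tends to $0$, because $\rho_n\to\infty$ and $\inf_jS_j=-\infty$ almost surely. Now let $a\to\infty$.
\end{proof}

\begin{remark}\label{remh}
Lemma \ref{env} gives $n^{\kappa_b}u_n\le C(\log n)^2$, and (A1) gives $n^{\kappa_b}u_n\ge n^{-\eps}$ for every $\eps>0$. So $\log(n^{\kappa_b}u_n)=o(\log n)$. In the first case of the definition of $h_n$ this logarithm is eventually negative, and $\xi=-1$. In the second case $\xi=0$. In both cases there is $\gamma>0$ such that, for every $\eps>0$ and $n$ large,
\begin{equation}\label{hn}
(\log n)^\gamma\le h_n\le\log n,\qquad n^{\kappa_b}u_n\ge e^{-\min(\eps\log n,\,h_n)},\qquad u_n\ge1/n.
\end{equation}
In particular, every power of $\log n$ is $e^{o(h_n)}$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Since $\eps$ is arbitrarily small, Proposition \ref{prop} says that
\begin{equation}\label{unified}
h_n^{-1}\log\Ran_n-(a_n+\xi)\to0\qquad\text{in $\P^*$-probability.}
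\end{equation}
The positive part is $1$-Lipschitz, so $h_n^{-1}\log^+\Ran_n-(a_n+\xi)^+\to0$ as well. If $L>-\xi$, then $a_n+\xi$ is eventually positive, which gives (i). If $L=-\xi$, then $0\le\underline\Delta_n=a_n+\xi+o(1)$, so $\underline\Delta_n=(a_n+\xi)^++o(1)$, which gives (ii). If $L<-\xi$, take any increasing sequence with $a_{n_\ell}\to L$. Then \eqref{unified} shows that $\log\Ran_{n_\ell}\to-\infty$, which gives (iii).\qed

\section{Proof of Proposition \ref{prop}}\label{sec3}

\subsection{Preliminary}

For $x\in\T$, let $\bar H_x:=H_x+e^{-V(x)}\ge1$ and $W_x:=\sum_{y:\,y^*=x}e^{-(V(y)-V(x))}$. The variable $W_x$ is independent of $\cE_{|x|}$ and has the law of $W$. If $V(x)>0$, then $\bar H_x\le2H_x$. By the gambler's ruin formula, the quenched probability of visiting $x$ before $e^*$ is
\[
p_x:=\Big(\sum_{z\le x}e^{V(z)}\Big)^{-1}=\frac{e^{-V(x)}}{\bar H_x}.
\]
A walk that avoids $e^*$ forever almost surely reaches every generation. This has quenched probability at most $\inf_n\sum_{|x|=n}e^{-V(x)}$, which is $0$ by Lemma \ref{env}. So the time $T^k$ of the $k$-th visit to $e^*$ is finite. These times cut the walk into excursions, which are i.i.d.\ under $\Pe$.

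Let $N_x(k)$ be the number of steps from $x$ to $x^*$ up to time $T^k$, with $N_x(0):=0$. Thus $N_e(k)=k$, and for $x\ne e$, $N_x(k)$ is also the number of steps from $x^*$ to $x$. We have
\begin{equation}\label{site}
\cL^{T^k}_x=N_x(k)+\sum_{y:\,y^*=x}N_y(k).
\end{equation}

We build the environment and the walk from i.i.d.\ marks, one for each potential vertex. The mark of $z$ consists of the increments $V(y)-V(z)$ of its children and of a list of moves. Given the increments, the moves are i.i.d.\ with the transition law at $z$. When the walk leaves $z$ for the $i$-th time, it makes the $i$-th move of this list. The last departure from $z$ up to time $T^k$ is towards $z^*$. Hence, for a child $y$ of $z$,
\begin{equation}\label{list}
\text{$N_y(k)$ is the number of moves to $y$ before the $N_z(k)$-th move to $z^*$ in the list of $z$.}
\end{equation}
Let $\cG_l\supset\cE_l$ be generated by the marks of the generations $0,\dots,l-1$. Given $\cG_l$, the marked subtrees rooted in generation $l$ are independent copies of the whole marked tree. Write $N^y_x(\cdot)$ for the edge local times of the copy rooted at $y$. By \eqref{list},
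\begin{equation}\label{branching}
N_y(k)\text{ is $\cG_{|y|}$-measurable,}\qquad N_x(k)=N^y_x\big(N_y(k)\big)\quad\text{for }x\ge y.
\end{equation}

\begin{lemm}\label{geo}
We have $\Ee[N_x(k)]=ke^{-V(x)}$ and $\Ee[\cL^{T^k}_x]=ke^{-V(x)}(1+W_x)$. Under $\Pe$, given that the first excursion visits $x$, the variables $N_x(1)$ and $\cL_x^{T^1}$ are geometric on $\{1,2,\dots\}$, with respective means $\bar H_x$ and $\bar H_x(1+W_x)$.
\end{lemm}

\begin{proof}
For a child $y$ of $z$, \eqref{list} gives $\Ee[N_y(k)]=e^{-(V(y)-V(z))}\Ee[N_z(k)]$. With \eqref{site}, this yields the two expectations. The conditional laws are geometric by the strong Markov property, and their means are obtained by dividing by $p_x$.
\end{proof}

Let $\mathcal A_n$ be the event that the walk stays in $\cO_n\cup\{e^*\}$ up to time $T^n$, and let $k_n:=\lfloor n/\ell_n\rfloor$.

\begin{lemm}\label{time}
We have $\P(\mathcal A_n)\to1$ and $\P(T^{k_n}\le n)\to1$.
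\end{lemm}

\begin{proof}
On $\partial\cO_n$ we have $H_x>n$, so $\Pe(\mathcal A_n^c)\le n\sum_{x\in\partial\cO_n}p_x\le\sum_{x\in\partial\cO_n}e^{-V(x)}$. The first claim follows from Lemma \ref{env}(ii) and bounded convergence. On $\mathcal A_n$ we have $T^{k_n}\le2\sum_{x\in\cO_n}N_x(k_n)$. By Lemmas \ref{geo} and \ref{env}(i), the annealed mean of this sum is at most $Ck_n(\log n)^2=o(n)$.
\end{proof}

\subsection{Lower bound for $\Ran_n$}

Fix $\eps\in(0,\eps_b)$, so that $\eps<1/13$, and take $B$ from (A3). We abbreviate
\[
h:=h_n,\qquad N:=\lceil ne^{-2\eps h}\rceil,\qquad N_x:=N_x(N).
\]
With $a:=\min(2\eps\log n,h)$, we have $\lambda_n=ne^{-5a}$, while \eqref{hn} gives $N\ge ne^{-2a}$ and $n^{\kappa_b}u_n\ge e^{-a}$. Therefore
\begin{equation}\label{lambda}
\lambda_n\le N(n^{\kappa_b}u_n)^2.
\end{equation}
We first show that
\[
Z:=\sum_{x\ne e}f^n_{\eps h}(\bV_x)\un_{\{N_x\ge n^b\}}
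\]
is large with probability at least $e^{-o(h)}$. We then find many independent copies of $Z$ inside $\Ran_n$.

\subsubsection{The annealed second moment}

\begin{lemm}\label{key}
For every $\eta\in(0,\eps)$ and $n$ large enough, $\P\big(Z\ge e^{-4\eps h}n^{1-b}u_n\big)\ge e^{-5\eta h}$.
\end{lemm}

\begin{proof}
Take $A\ge\eps/\eta$ large enough for Lemma \ref{env}(i), and set
\[
F(x):=f^n_{\eps h}(\bV_x)\un_{\{x\in\cO_{\lambda_n/2,n^b},\ \bV_x\in\Upsilon_n,\ |x|\le A\ell_n\}},\qquad F(e):=0,\qquad \Lambda:=\sum_{x}F(x)N_x.
\]
By \eqref{concat}, $H_x>n^b$ implies $H(\bs\oplus\bV_x)>n^b$ for every $\bs$. Hence $F\le C_\infty n^{-\kappa_b}$. Lemmas \ref{geo} and \ref{env}(i), followed by (A3) and \eqref{hn}, give
\begin{equation}\label{mean}
\E[\Lambda]\ge N(u_{1,n}-C_\infty n^{-2})\ge\tfrac12e^{-\eta h}Nu_n.
\end{equation}

\emph{Step 1: the mean contribution of a subtree.} For $y\in\T$, let
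\[
G(y):=\Eb\Big[\sum_{x\ge y}e^{-(V(x)-V(y))}F(x)\,\Big|\,\cE_{|y|}\Big].
\]
This function of $\bV_y$ vanishes unless $y\in\cO_{\lambda_n}$, $|y|\le A\ell_n$ and $\min_{z\le y}V(z)\ge-B$. We claim that, for $y\ne e$,
\begin{equation}\label{G}
G(y)\le\bar G:=Cn^{-\kappa_b}(\log n)^2\qquad\text{and}\qquad G(y)\le e^{\delta_1V(y)+\eta h}u_n.
\end{equation}
If $x>y$ and $F(x)>0$, write $\bV_x=\bV_y\oplus\bt$. By \eqref{concat}, $H\le n$ on every initial segment of $\bt$. So the first bound follows from $F\le C_\infty n^{-\kappa_b}$ and Lemma \ref{env}(i), applied to the subtree of $y$.

If $V(y)\ge2\zn$, then $e^{\delta_1V(y)}u_n\ge n\ge\bar G$, and the second bound follows from the first. If $V(y)<2\zn$, then $F(y)=0$ and every $x$ as above has $V(x)>V(y)$. Then \eqref{concat} gives $H(\bt)>n^b-H_y$. Thus $G(y)\le\Psi_{n,n^b-H_y}(f^n_{\eps h}\,|\,\bV_y)$, and the second bound is (A2) with $\delta=\delta_1$.

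\smallskip
\emph{Step 2: the variance of $\Lambda$.} Let $\zeta_z:=\sum_{y:\,y^*=z}G(y)N_y$. By \eqref{branching} and Lemma \ref{geo},
\[
\E[\Lambda\,|\,\cG_{l+1}]=\sum_{|x|\le l}F(x)N_x+\sum_{|z|=l}\zeta_z.
\]
The first sum is $\cG_l$-measurable. Given $\cG_l$, the terms of the second sum are independent, since $\zeta_z$ then depends only on the mark of $z$. The martingale $(\E[\Lambda\,|\,\cG_l])_l$ goes from $\E[\Lambda]$ to $\Lambda$ in finitely many steps, so
\begin{equation}\label{variance}
\Var(\Lambda)=\E\Big[\sum_{z\in\T}\Var(\zeta_z\,|\,\cG_{|z|})\Big]\le\E\Big[\sum_{z\in\T}\zeta_z^2\Big].
\end{equation}
Under $\Pe$, $\zeta_z$ is a sum of $N$ i.i.d.\ terms, one for each excursion. Each term is at most $\bar G$ times the number of visits to $z$ in that excursion. The second moment of a geometric variable on $\{1,2,\dots\}$ is at most twice its squared mean, so Lemma \ref{geo} gives
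\[
\Ee[\zeta_z^2]\le N^2\Big(\sum_{y:\,y^*=z}e^{-V(y)}G(y)\Big)^2+2N\bar G^2e^{-V(z)}\bar H_z(1+W_z)^2.
\]
Only vertices $z\in\cO_{\lambda_n}$ with $V(z)\ge-B$ contribute to \eqref{variance}. They satisfy $\bar H_z\le\lambda_n+e^B\le2\lambda_n$ and, because $\delta_1<1/2$, also $e^{-2(1-\delta_1)V(z)}\le e^Be^{-V(z)}$. For them, \eqref{G} and \eqref{lambda} yield
\[
\Ee[\zeta_z^2]\le C(\log n)^4e^{2\eta h}(Nu_n)^2\,e^{-V(z)}\Big[\Big(\sum_{y:\,y^*=z}e^{-(1-\delta_1)(V(y)-V(z))}\Big)^2+(1+W_z)^2\Big].
\]
The bracket is independent of $\cE_{|z|}$, and its mean is a finite constant by \eqref{hyp2}. We sum over $z\in\cO_n$ with Lemma \ref{env}(i) and compare with \eqref{mean}. This gives
\begin{equation}\label{second}
\E[\Lambda^2]\le C(\log n)^6e^{4\eta h}\,\E[\Lambda]^2.
\end{equation}

\emph{Step 3: from $\Lambda$ to $Z$.} Let $r_x:=\max(n^b,H_x/2)$ and
\[
Y:=\sum_xF(x)\,r_x\un_{\{N_x\ge r_x\}}.
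\]
When $F(x)>0$ we have $n^b\le r_x\le H_x\le n^be^{\eps h}$. Hence
\begin{equation}\label{Y}
Y\le\Lambda\qquad\text{and}\qquad Y\le n^be^{\eps h}Z.
\end{equation}
Fix $x$ with $F(x)>0$. By Lemma \ref{geo},
\[
\pi_x:=\Pe(N_x(1)\ge r_x)=p_x\,(1-1/\bar H_x)^{\lceil r_x\rceil-1}.
\]
If $H_x\ge2$, the last factor is at least $(1-1/H_x)^{H_x}\ge1/4$. If $H_x<2$, then $b=0$ since $n$ is large, so $r_x=1$ and the factor equals $1$. As $\bar H_x\le2H_x\le4r_x$, we get $r_x\pi_x\ge e^{-V(x)}/16$. Moreover $N\pi_x\le1$, because $V(x)\ge2\zn$. Therefore
\[
r_x\,\Pe(N_x\ge r_x)\ge r_x\big(1-(1-\pi_x)^N\big)\ge\tfrac12Nr_x\pi_x\ge\tfrac1{32}\Ee[N_x].
\]
Thus $\E[Y]\ge\E[\Lambda]/32$. The Paley--Zygmund inequality, $Y\le\Lambda$ and \eqref{second} now give
\[
\P\Big(Y\ge\frac{\E[\Lambda]}{64}\Big)\ge\frac{\E[Y]^2}{4\,\E[Y^2]}\ge c\,\frac{\E[\Lambda]^2}{\E[\Lambda^2]}\ge e^{-5\eta h}.
\]
By \eqref{mean} and $\eta<\eps$, we have $\E[\Lambda]/64\ge e^{-3\eps h}nu_n$. The second inequality in \eqref{Y} completes the proof.
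\end{proof}

\subsubsection{Proof of \eqref{lower}}

Let $m:=\lceil\eps h/c_2\rceil$. For $|y|=m$, let $Z^y$ be the variable $Z$ of the marked subtree rooted at $y$; it is built from the potential $V-V(y)$ and the local times $N^y_x(N)$. We claim that the following events hold together with $\P^*$-probability tending to $1$:
\begin{itemize}
\item[(a)] $T^{k_n}\le n$ and $\max_{|x|\le m}|V(x)|\le\eps h$;
\item[(b)] $N_y(k_n)\ge N$ for every $y$ with $|y|=m$;
\item[(c)] $Z^y\ge e^{-4\eps h}n^{1-b}u_n$ for some $y$ with $|y|=m$.
\end{itemize}

For (a), this is Lemma \ref{time} and \eqref{c2}.

For (b), consider an environment satisfying the bound in (a), and let $|y|=m$. The variable $N_y(k_n)$ is at least the number of excursions, among the first $k_n$, that visit $y$. This number is binomial with mean $k_np_y\ge k_ne^{-\eps h}/(m+1)\ge2N$. By Chernoff's bound it is smaller than $N$ with probability at most $e^{-N/4}$. So the $\P$-probability that (a) holds and (b) fails is at most $\mu^me^{-N/4}$. This tends to $0$, since $m=O(\log n)$ and $N\ge\sqrt n$.

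For (c), choose $\eta\in(0,\eps)$ with $5\eta<\eps(\log\mu)/(2c_2)$. Given $\cG_m$, the $Z^y$ are independent copies of $Z$. By Lemma \ref{key}, the $\P$-probability that generation $m$ has at least $\mu^{m/2}$ vertices and (c) fails is at most $\exp(-\mu^{m/2}e^{-5\eta h})$, which tends to $0$. Together with \eqref{growth}, this proves the claim.

Suppose now that (a), (b) and (c) hold, and let $y$ be given by (c). For $x>y$, write $\bV_x=\bV_y\oplus\bt$. By (a) and the definition of $f^n_{\eps h}$, we have $f^n(\bV_x)\ge f^n_{\eps h}(\bt)$. By (a), \eqref{branching} and (b),
\[
\cL^n_x\ge N_x(k_n)=N_x^y\big(N_y(k_n)\big)\ge N^y_x(N).
\]
Since $\varphi$ is non-decreasing, $\Ran_n\ge\varphi(n^b)Z^y$, and \eqref{lower} follows.\qed

\begin{remark}
Assumption (A2) was used only for the second bound in \eqref{G}, and only with $\delta=\delta_1$. If $\xi=0$, then $\bar G\le e^{-\delta_1B+\eta h}u_n$, so that bound follows from the first one. In this case Theorem \ref{main} holds without (A2).
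\end{remark}

\subsection{Upper bound for $\Ran_n$}

Call a vertex $x\in\cO_n$ \emph{light} if $V(x)\ge\zn$ and $H_x\max(1,W_x)\le q_n$. A light vertex satisfies $\bar H_x(1+W_x)\le4q_n$. If $\cL_x^{T^n}\ge n^b$, then either two of the first $n$ excursions visit $x$, or one of them visits it at least $n^b$ times. So, for light $x$, Lemma \ref{geo} gives
\[
\Pe\big(\cL^{T^n}_x\ge n^b\big)\le(np_x)^2+np_xe^{1-n^b/(4q_n)}\le e^{-V(x)}\big(n^{2-1/\delta_1}+ne^{1-(\log n)^2/4}\big).
\]
We sum over $x$ with Lemma \ref{env}(i). Since $\delta_1<1/2$, with $\P$-probability tending to $1$ no light vertex has $\cL^{T^n}_x\ge n^b$.

Assume this event and $\mathcal A_n$, and let $\mathcal D_n$ be the set of vertices of $\cO_n\setminus\{e\}$ that are not light. We have $T^n\ge n$, and $g_n(t)\le t\,n^{-b}\varphi(n^b)$ because $\varphi(t)/t$ is non-increasing. Hence
\[
\Ran_n\le n^{-b}\varphi(n^b)\,U_n,\qquad\text{where }U_n:=\sum_{x\in\mathcal D_n}f^n(\bV_x)\cL_x^{T^n}.
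\]
By Lemma \ref{geo}, $\E[U_n]=n\,\Eb[\sum_{x\in\mathcal D_n}e^{-V(x)}f^n(\bV_x)(1+W_x)]$. For $x\in\mathcal D_n$, the inequality $1+W_x\le2\max(1,W_x)$ shows that
\[
1+W_x\le(1+W_x)\un_{\{V(x)<\zn\}}+2\,\un_{\{H_x>q_n\}}+2W_x\un_{\{W_xH_x>q_n\}}.
\]
Recall that $W_x$ is independent of $\cE_{|x|}$ and is distributed as $W$, which has mean $1$. So the three terms on the right produce twice the three terms of $u_{2,n}$. By (A4), $\E[U_n]\le2nu_{2,n}\le2ne^{\eps h_n}u_n$. Markov's inequality and Lemma \ref{time} give
\[
\P\big(\Ran_n>e^{2\eps h_n}n^{1-b}\varphi(n^b)u_n\big)\le2e^{-\eps h_n}+o(1),
\]
which proves \eqref{upper}.\qed

\section*{Notations}

\noindent\emph{Statement.} $H$, $\oplus$, $\cO_\lambda$, $\cO_{\lambda,\lambda'}$, $\Psi$, $u_n$, $\kappa_b$, $h_n$: Section 1.1. $f^n_h$, $\ell_n$, $\zn$, $q_n$, $\lambda_n$, $\Upsilon_n$, $u_{1,n}$, $u_{2,n}$, $a_n$, $L$, $\xi$: Section 1.2.

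\noindent\emph{Walk.} $\bar H_x$, $W_x$, the hitting probability $p_x$, the visit times $T^k$ to $e^*$, the edge local times $N_x(k)$, the filtration $\cG_l$, $\mathcal A_n$, $k_n$: Section 3.1.

\end{document}
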